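\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{question}{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Pic}{Pic}
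\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\vol}{vol}

\title{Compact Complex Manifolds Admitting Galois Endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a simply connected compact complex manifold with $H^1(X,\cO_X)=0$. We prove that every Galois endomorphism of $X$ is the product of an endomorphism of a smooth complete toric variety and an automorphism. Hence $X$ is isomorphic to its quotient by a nontrivial finite group if and only if it has a nontrivial toric direct factor. For Moishezon manifolds with arbitrary fundamental group, we prove that every Galois endomorphism descends along a toric fibration to an \'etale endomorphism. The manifolds need not be projective or K\"ahler, and the endomorphisms need not be polarized or int-amplified.
\end{abstract}

\maketitle

\tableofcontents

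\section{Introduction}

All manifolds in this paper are complex and connected.

\medskip

An endomorphism $f:X\to X$ of a compact manifold is \emph{Galois} if it identifies $X$ with the quotient of $X$ by a finite group $\Gal(f)$ of automorphisms. The basic examples are isogenies of complex tori and power maps of toric varieties. These two constructions are expected to account for the manifolds with non-invertible endomorphisms in general. A classical conjecture predicts that $\mathbf P^n$ is the only such Fano manifold of Picard number one (see \cite[Conjecture~1.1]{HN11}), and Fakhruddin raised the following question \cite[Question~4.4]{Fakh03}.

\begin{question}
Must a rationally connected projective manifold with a polarized endomorphism be toric?
\end{question}

Jiang and Luo recently settled both problems for Galois endomorphisms \cite{JL26}. They assume that $X$ is projective and that $f$ is \emph{int-amplified}, that is, $f^*H-H$ is ample for some ample divisor $H$, and they show that $X$ is a toric fibration over an \'etale quotient of an abelian variety. Their proof depends on both assumptions. These make the Cox rings of the periodic fibers finitely generated, by Yoshikawa's theorem \cite{Yosh21} and the minimal model program \cite{BCHM10}. Amplification then removes the relations.

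Outside this setting, classification results are available in low dimension: see \cite{Nak02,FN05} for surfaces and \cite{HP11,MZZ22,MZ23} for threefolds. In arbitrary dimension, van Limbeek obtained a splitting theorem for \'etale self-covers of K\"ahler manifolds all of whose iterates are Galois \cite{vL18}.

\medskip

We show that the toric structure is forced by the Galois condition itself. Our main theorem assumes neither amplification nor the existence of a K\"ahler metric.

\begin{theorem}\label{thm: main}
Let $X$ be a simply connected compact manifold with $H^1(X,\cO_X)=0$, and let $f:X\to X$ be a Galois endomorphism. Then there is a decomposition
$$X\cong T\times Y,\qquad f=f_T\times g,$$
where $T$ is a smooth complete toric variety, $f_T$ is a Galois endomorphism of $T$, and $g$ is an automorphism of $Y$.
\end{theorem}

The vanishing of $H^1(X,\cO_X)$ is automatic when the simply connected manifold $X$ is bimeromorphic to a K\"ahler manifold. It also holds for many other manifolds, such as twistor spaces of simply connected self-dual four-manifolds. It cannot be omitted (see Example~\ref{ex: CE}).

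\begin{corollary}\label{cor: main}
Let $X$ be an $n$-dimensional simply connected compact manifold with $H^1(X,\cO_X)=0$.
\begin{enumerate}
\item $X$ has a Galois endomorphism of degree greater than one if and only if it has a toric direct factor of positive dimension.
\item Suppose that $X$ is bimeromorphic to a K\"ahler manifold and that $f$ is such an endomorphism. If all eigenvalues of $f^*$ on $H^2(X,\C)$ have modulus greater than one, then $X$ is toric. If $b_2(X)=1$, then $X\cong\mathbf P^n$.
\end{enumerate}
\end{corollary}

For Moishezon manifolds, and in particular for smooth complete varieties, we allow any fundamental group. Toric fibrations are defined in Definition~\ref{def: toric}.

\begin{theorem}\label{thm: moishezon}
Let $X$ be a Moishezon manifold and $f:X\to X$ a Galois endomorphism. Then there are a toric fibration $h:X\to Y$ and an \'etale Galois endomorphism $f_Y:Y\to Y$ such that $h\circ f=f_Y\circ h$. The fibration $h$ splits after a finite \'etale base change.
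\end{theorem}

Thus both projectivity and int-amplification can be removed from the fibration theorem \cite[Theorem~1.1]{JL26}, with a base that is no longer required to be covered by an abelian variety.

Both theorems rest on a result about infinite sequences of quotients, whose terms need not be isomorphic to one another. It also has the following consequence.

\begin{theorem}\label{thm: towers}
Let $X_0\to X_1\to X_2\to\cdots$ be an infinite sequence of Galois covers between simply connected Moishezon manifolds. Then there is a manifold $Y$ such that, for all large $N$, the manifold $X_N$ is a split toric fibration over $Y$ and $X_N\to X_{N+1}$ is a map over $Y$.
\end{theorem}

Finally, we describe the Galois groups in Theorem~\ref{thm: main}. The case of projective space is due to Luo and Zhang \cite{LZ26}. We use the notation of Shephard and Todd \cite{ST54}.

\begin{proposition}\label{prop: groups}
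In Theorem~\ref{thm: main}, one can choose Cox coordinates on $T$ in which $\Gal(f)$ is induced by a product of irreducible reflection groups acting on disjoint sets of coordinates. Each factor is either cyclic and acts on one coordinate, or is one of $G(2m,2,2)$, $G_7$, $G_{11}$, $G_{19}$ and acts on two coordinates of the same degree.
\end{proposition}

The Galois hypothesis is used in an essential way. We do not settle the classical conjecture or Fakhruddin's question for non-Galois endomorphisms.

\medskip

\noindent\textbf{Outline of the proofs.} Following Jiang and Luo, who build on \cite{AG10,LZ26}, we lift a Galois group to a reflection group acting on a Cox ring. A sequence of quotients gives a descending chain of Cox rings $\cR_0\supseteq\cR_1\supseteq\cdots$. These rings need not be finitely generated, and their intersection $\cR_\infty$ may be large. The new point is Theorem~\ref{thm: polynomial}: for large $N$, the ring $\cR_N$ is a polynomial ring over $\cR_\infty$. We prove it by studying the zero divisors of forms $ds_1\wedge\cdots\wedge ds_t$ of maximal degree, with $s_i\in\cR_N$. If $\cR_N$ needs too many generators, the least volume of such a divisor drops by a definite amount further down the chain. This can happen only finitely often.

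On a Moishezon manifold, the partial derivatives in the polynomial variables are holomorphic vector fields. The smoothness of all the quotients implies that they define a regular foliation with toric leaves. On a general compact manifold the Cox ring does not separate points, so we argue in the opposite direction. The variables define a map from $X$ onto a toric variety. We show that this family has a unique connection, that the connection is flat, and hence that the family is a product.

\section{Preliminaries}

In this section, we set up Cox rings on compact manifolds and describe their behavior under quotients by reflections. For finite reflection groups we refer to \cite{LT09}.

\subsection{Covers and Cox rings}

A \emph{Galois cover} is a quotient map $X\to X/G$ between manifolds, where $G$ is finite. A \emph{reflection} is a nontrivial automorphism of finite order that fixes a prime divisor pointwise. By the theorem of Chevalley, Shephard and Todd, the smoothness of $X/G$ means that each stabilizer $G_x$ is generated by reflections in divisors through $x$. So if $I\subseteq G$ is the subgroup generated by all reflections, then $G/I$ acts freely on $X/I$, and
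\begin{equation}\label{eq: etale part}
X/I\to X/G\quad\text{is \'etale.}
\end{equation}

\begin{definition}\label{def: toric}
A \emph{toric fibration} is a holomorphic fiber bundle $X\to Y$ over a manifold whose fiber is a smooth complete toric variety $T$. It is \emph{split} if it is associated with a principal bundle under the dense torus of $T$.
\end{definition}

Let $X$ be a compact manifold. Integration of Chern forms against a Gauduchon metric \cite{Gaud84} defines a homomorphism $\vol:\Pic(X)\to\mathbb R$. It is nonnegative on pseudo-effective line bundles, and on an effective divisor it is the volume. By Lelong's lower bound for volumes, there is an $\varepsilon>0$ such that
\begin{equation}\label{eq: gap}
\vol(D)\geq\varepsilon\quad\text{for every nonzero effective divisor }D.
\end{equation}

Let $\Lambda\subseteq\Pic(X)$ be a finitely generated subgroup, and put $S=\Hom(\Lambda,\C^*)$. Represent each $\lambda\in\Lambda$ by a line bundle $L_\lambda$ trivialized at a fixed base point. Then $\bigoplus_\lambda L_\lambda$ is a sheaf of algebras, and it defines a principal $S$-bundle $U\to X$. The \emph{Cox ring} of $(X,\Lambda)$ is
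$$\cR=\bigoplus_{\lambda\in\Lambda}H^0(X,L_\lambda).$$
We view $r\in H^0(X,L_\lambda)$ as a holomorphic function on $U$ with $r(su)=s(\lambda)r(u)$, and we write $\deg r=\lambda$. The space $U$ is connected, since otherwise some $L_\lambda$ with $\lambda\neq0$ would have a nowhere vanishing section. Hence $\cR$ is a domain.

Let $\m$ be the sum of the pieces of nonzero degree. By \eqref{eq: gap}, it is an ideal with $\cR/\m=\C$. Induction on the volume gives the graded Nakayama lemma: homogeneous elements of $\m$ that span $\m/\m^2$ generate the algebra $\cR$.

Algebraically independent meromorphic functions on an irreducible compact complex space have generically independent differentials \cite{Rem56}. Applying this to Laurent monomials of degree zero, we get the same statement for homogeneous functions on $U$, and on any irreducible $S$-stable analytic subset of $U$.

\subsection{Reflection quotients}

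\begin{definition}
A Galois cover $q:X\to X'=X/I$ of compact manifolds is \emph{admissible} if $I$ is generated by reflections and acts trivially on $\Pic(X)$.
\end{definition}

Let $q$ be admissible, with ramification divisor $R_q=\sum_D(e_D-1)D$. Each $D$ is a connected component of the fixed locus of a reflection $\sigma_D$ with normal eigenvalue $\exp(2\pi\sqrt{-1}/e_D)$. Assume that $\Lambda$ contains the classes of all these divisors, and let $z_D\in\cR$ be an equation of $D$. Let $W\subseteq\cR$ be the span of the $z_D$. The next lemma adapts Steps~2 and~3 of the proof of \cite[Lemma~3.1]{JL26}. Some extra work is needed because $\cR$ may not separate the points of $U$.

\begin{lemma}\label{lem: reflection}
The map $q^*$ embeds $\Pic(X')$ in $\Pic(X)$, and $\Lambda'=\Lambda\cap\Pic(X')$ has finite index in $\Lambda$. Let $U'$ and $\cR'$ be attached to $(X',\Lambda')$. Then the following hold.
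\begin{enumerate}
\item The induced map $\Phi:U\to U'$ is the quotient by a finite group $\Gamma$ that commutes with $S$ and surjects onto $I$. In particular, $\cR'=\cR^\Gamma$.
\item The space $W$ is $\Gamma$-stable, $\m/\m^2=(\m/\m^2)^\Gamma\oplus W$, and $\cR=\cR'[W]$.
\item The group $\Gamma$ acts faithfully on $W^*$ as a reflection group. The Jacobian determinant of its basic invariants is an equation of $R_q$.
\item The natural map $U\to U'\times_{W^*/\Gamma}W^*$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $D$ is compact and connected, $\sigma_D$ has a unique lift to each line bundle that is the identity over $D$. On a line bundle pulled back from $X'$, these lifts generate the natural linearization. So the linearization is determined by the bundle, and $q^*$ is injective.

The lifts define an automorphism $\gamma_D$ of $U$ of order $e_D$. Let $\Gamma$ be the group generated by the $\gamma_D$. It permutes them by conjugation. If $\Gamma\cap S$ acts trivially on $L_\lambda$, then $L_\lambda$ is $I$-linearized and every stabilizer $I_x$ acts trivially on the fiber at $x$, so $L_\lambda$ descends to $X'$. The converse is clear, so $\Lambda'$ is the annihilator of $\Gamma\cap S$. Taking norms shows that $|I|\Lambda\subseteq\Lambda'$. Thus $\Gamma\cap S=\Hom(\Lambda/\Lambda',\C^*)$ is finite, $U/(\Gamma\cap S)=X\times_{X'}U'$, and $U/\Gamma=U'$.

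(2) We have $(\gamma_D-1)\cR\subseteq z_D\cR$, and $\gamma_D$ multiplies $z_D$ by a primitive $e_D$-th root of unity. A graded automorphism of finite order that is trivial on $\m/\m^2$ is trivial on $\cR$. Hence $\gamma_D$ is a pseudoreflection on $\m/\m^2$. Choose a graded $\Gamma$-stable complement of $\m^2$ in $\m$, and in it a homogeneous eigenvector of $\gamma_D$ with eigenvalue different from $1$. This eigenvector lies in $z_D\cR$ but not in $\m^2$, so it is a scalar multiple of $z_D$. Therefore $W$ is the sum of the nontrivial isotypic components of the complement. Now (2) follows from the graded Nakayama lemma.

(3) Let $\overline\Gamma$ be the image of $\Gamma$ in $\mathrm{GL}(W^*)$. The element $\gamma_D$ acts as a pseudoreflection with mirror $\{z_D=0\}$, and distinct divisors give distinct mirrors. For each orbit of mirrors, $\overline\Gamma$ has a linear character that is faithful on the pointwise stabilizer of each mirror in the orbit and trivial on all other pseudoreflections \cite{Stan77}. Since the $\gamma_D$ generate, every mirror is of the form $\{z_D=0\}$ and has pointwise stabilizer of order $e_D$. So the Jacobian determinant is a nonzero multiple of $\prod_Dz_D^{e_D-1}$.

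It remains to show that $\Gamma=\overline\Gamma$. The kernel $K$ of $\Gamma\to\overline\Gamma$ preserves every $D$, so it is central. By the theorem of Zariski and van Kampen, the fundamental group of the complement of the discriminant in the affine space $W^*/\overline\Gamma$ is generated by meridians $g_i$, subject to relations of the form $g_i=wg_jw^{-1}$. Since $W^*$ is simply connected, we get a presentation of $\overline\Gamma$ by adding the relations $g_i^{e_i}=1$, where $e_i$ is the ramification index. With suitable orientations, each $g_i$ is the image of a unique $\gamma_D$. These lifts satisfy the relations, because the set of all $\gamma_D$ is stable under conjugation and injects into $\overline\Gamma$. We obtain a section $\overline\Gamma\to\Gamma$. Its image contains a conjugate of each $\gamma_D$, and it is normal because $K$ is central. Hence $K=1$.

(4) Let $u\in U$ have image $w\in W^*$. By Steinberg's theorem \cite{Stei64}, the stabilizer $\Gamma_w$ is generated by the $\gamma_D$ with $z_D(u)=0$. So $\Gamma_w=\Gamma_u$, and the map in (4) is injective. A tangent vector at $u$ killed by all $dz_D$ is fixed by $\Gamma_u$, and $d\Phi$ is injective on such vectors. Thus the map is a closed embedding. Its source and target are finite and flat of degree $|\Gamma|$ over $U'$, so it is an isomorphism.
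\end{proof}

\section{Cox rings in a tower}

An \emph{admissible tower} consists of an infinite sequence of admissible covers
$$X_0\xrightarrow{q_0}X_1\xrightarrow{q_1}X_2\to\cdots$$
and a finitely generated group $\Lambda\subseteq\Pic(X_0)$ containing the pullback of every component of every $R_{q_N}$. Put $\Lambda_N=\Lambda\cap\Pic(X_N)$. We write $S_N$, $U_N$, $\cR_N$, $\m_N$, $\Gamma_N$ and $W_N$ for the objects of the previous section at level $N$. All volumes are computed after pullback to $X_0$. Set
$$\cR_\infty=\bigcap_N\cR_N,\qquad \m_\infty=\bigcap_N\m_N.$$
The graded pieces are finite-dimensional, so for each $\lambda\in\Lambda$ we have
\begin{equation}\label{eq: stabilize}
\cR_{N,\lambda}=\cR_{\infty,\lambda}\quad\text{for all large }N.
\end{equation}

\begin{theorem}\label{thm: polynomial}
For every admissible tower, there are integers $b$ and $N_0$ such that
$$\cR_N=\cR_\infty[y_{1,N},\ldots,y_{b,N}]$$
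is a polynomial ring over $\cR_\infty$ for all $N\geq N_0$. The variables can be chosen homogeneous, and to consist of a basis of $W_N$ together with elements of $\cR_{N+1}$. After reordering, their degrees are
$$\nu_{i,N}=c_{i,N}\,\nu_{i,N_0},$$
where the $c_{i,N}$ are positive integers, $c_{i,N}$ divides $c_{i,N+1}$, and $c_{i,N}\to\infty$ as $N\to\infty$.
\end{theorem}

\begin{proof}
Choose a maximal family of homogeneous elements $u_1,\ldots,u_a\in\cR_\infty$ such that $\xi=du_1\wedge\cdots\wedge du_a$ is not identically zero. Let $a+b$ be the generic rank of the span of $d\cR_N$. It does not depend on $N$, because $\cR_0$ is integral over $\cR_N$. A \emph{top form of level $N$} is a nonzero form
$$\eta=\xi\wedge ds_1\wedge\cdots\wedge ds_b$$
on $U_N$, with $s_1,\ldots,s_b\in\cR_N$ homogeneous. It is homogeneous of some degree $\deg\eta\in\Lambda_N$. The divisorial part of its zero scheme is therefore the pullback of an effective divisor $Z_N(\eta)$ on $X_N$. The ratio of two top forms is a homogeneous meromorphic function, so
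\begin{equation}\label{eq: classes}
[Z_N(\eta)]-[Z_N(\eta')]=\deg\eta-\deg\eta'.
\end{equation}
Put
$$\delta_N=\inf\{\vol Z_N(\eta):\eta\text{ is a top form of level }N\}\geq0.$$
In the first three steps we fix $M>N$. Let $q:X_N\to X_M$ be the composite map, with ramification divisor $R_q$.

\medskip

\noindent\textbf{Step 1.} We show that every top form $\eta'$ of level $M$ satisfies
\begin{equation}\label{eq: ramification}
Z_N(\eta')\geq q^*Z_M(\eta')+R_q.
\end{equation}

It suffices to treat the case $M=N+1$ and to work near a general point of $U_N$ above a component $D$ of $R_q$. In suitable coordinates, the map $U_N\to U_M$ is $(z,t)\mapsto(w,t)=(z^{e_D},t)$, with $z=z_D$. Write $\eta'=h\eta_0$ on $U_M$, where $h$ is a local equation of $Z_M(\eta')$ and $\eta_0$ is holomorphic. Since $z\in\cR_N$, the maximality of $a+b$ gives $dz\wedge\eta'=0$. Hence $dw\wedge\eta_0=0$, and so $\eta_0=dw\wedge\eta_1$ with $\eta_1$ holomorphic. The pullback of $\eta_0$ is thus divisible by $z^{e_D-1}$.

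\medskip

\noindent\textbf{Step 2.} We write down generators and relations for $\cR_N$ over $\cR_M$.

Let $z_1,\ldots,z_k$ be the list obtained by concatenating homogeneous bases of $W_N,\ldots,W_{M-1}$. By Lemma~\ref{lem: reflection}(2), these elements generate $\cR_N$ over $\cR_M$. For $N\leq j<M$, choose basic invariants of $\Gamma_j$ in the variables of $W_j$, homogeneous for the Cox grading. Each of them lies in $\cR_{j+1}$, so it equals a polynomial over $\cR_M$ in the variables of $W_{j+1},\ldots,W_{M-1}$. This gives $k$ homogeneous relations
$$F_i(z_1,\ldots,z_k)=0,\qquad F_i\in\cR_M[Z_1,\ldots,Z_k].$$
The matrix $A=\bigl(\frac{\partial F_i}{\partial Z_j}(z)\bigr)$ is block triangular. By Lemma~\ref{lem: reflection}(3), its determinant $J$ is an equation of $R_q$. Differentiating the relations gives
\begin{equation}\label{eq: linear system}
A\cdot(dz_1,\ldots,dz_k)^{\mathsf T}=(\beta_1,\ldots,\beta_k)^{\mathsf T},\qquad \beta_i\in\cR_N\cdot d\cR_M.
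\end{equation}

Put $V_{N,M}=\m_N/(\m_N^2+\m_M)$. The $z_j$ span this space, and the rows of $A$ modulo $\m_N$ are linear relations among them. Therefore
\begin{equation}\label{eq: rank}
\dim V_{N,M}\leq k-\operatorname{rank}(A\bmod\m_N).
\end{equation}

\medskip

\noindent\textbf{Step 3.} We prove that if $\dim V_{N,M}>b$, then $\delta_M\leq\delta_N-\varepsilon$.

By \eqref{eq: rank}, we have $k>b$, and every minor of $A$ of size at least $k-b$ lies in $\m_N$. Let $\eta$ be a top form of level $N$. By the chain rule, it is an $\cR_N$-linear combination of forms
$$\xi\wedge ds'_1\wedge\cdots\wedge ds'_{b-l}\wedge dz_E,\qquad s'_i\in\cR_M,\quad |E|=l\leq b,$$
where $dz_E=\bigwedge_{j\in E}dz_j$. By \eqref{eq: linear system} and Jacobi's formula for the minors of an inverse matrix,
$$J\,dz_E=\sum_{|E'|=l}\pm\det(A^{E',E})\,\beta_{E'}.$$
Here $A^{E',E}$ is obtained from $A$ by deleting the rows in $E'$ and the columns in $E$. It has size $k-l\geq k-b$, so its determinant lies in $\m_N$. Consequently, $J\eta$ is a linear combination of top forms of level $M$ with coefficients in $\m_N$.

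Since $J\eta$ is nonzero and homogeneous, there are a top form $\eta'$ of level $M$ and a nonzero homogeneous element $r\in\m_N$ such that
$$[R_q]+\deg\eta=\deg r+\deg\eta'.$$
Combining \eqref{eq: classes}, \eqref{eq: ramification} and \eqref{eq: gap}, we obtain
$$\vol Z_N(\eta)=\vol Z_N(\eta')-\vol R_q+\vol(\deg r)\geq\vol Z_M(\eta')+\varepsilon.$$
Taking the infimum over $\eta$ proves the claim.

\medskip

\noindent\textbf{Step 4.} We construct the variables and compute their degrees.

Call $N$ bad if $\dim V_{N,M}>b$ for some $M$. The same inequality then holds for all larger $M$, so $\delta_M\leq\delta_N-\varepsilon$ for all large $M$. As the numbers $\delta_M$ are nonnegative, only finitely many $N$ are bad. Choose $N_0$ larger than all of them.

Let $N\geq N_0$. By \eqref{eq: stabilize}, the space $V_N=\m_N/(\m_N^2+\m_\infty)$ has dimension at most $b$. Any lift of a homogeneous basis of $V_N$ generates $\cR_N$ over $\cR_\infty$. By the definition of $b$, such a lift has exactly $b$ elements $y_{i,N}$, and $\xi\wedge dy_{1,N}\wedge\cdots\wedge dy_{b,N}\neq0$. These elements are therefore algebraically independent over $\cR_\infty$. Their degrees are those of $V_N$, so they do not depend on the choices. By Lemma~\ref{lem: reflection}(2), we may take a basis of $W_N$ together with $\Gamma_N$-invariant elements.

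Each pseudoreflection of $\Gamma_N$ acts nontrivially on just one graded piece of $W_N$. So $\Gamma_N$ is a product of reflection groups acting on these pieces. Hence $\cR_{N+1}=\cR_N^{\Gamma_N}$ is freely generated over $\cR_\infty$ by elements whose degrees are positive integer multiples of the respective $\nu_{i,N}$. This gives the divisibility statement. If some sequence $c_{i,N}$ were eventually constant, then \eqref{eq: stabilize} would give $y_{i,N}\in\cR_\infty$ for large $N$, which is absurd.
\end{proof}

\section{Toric fibrations on Moishezon towers}

In this section, we turn the variables of Theorem~\ref{thm: polynomial} into a fibration.

\begin{proposition}\label{prop: fibration}
Consider an admissible tower of Moishezon manifolds. Then there are a manifold $Y$ and, for all large $N$, split toric fibrations $h_N:X_N\to Y$ with $h_N=h_{N+1}\circ q_N$.

Moreover, a meromorphic function on a fiber of $h_N$ that descends to the corresponding fiber of $h_M$ for every $M\geq N$ is constant.
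\end{proposition}

\begin{proof}
\noindent\textbf{Step 1.} We construct vector fields and a torus action.

A projective modification of $X_0$ is an isomorphism over an open set $X_0^\circ$ whose complement has codimension at least two. Some line bundle on $X_0$ is ample on $X_0^\circ$, and we add it to $\Lambda$. The part of $U_0$ above $X_0^\circ$ is then a quasi-affine variety with ring of regular functions $\cR_0$. Quotients of quasi-affine varieties by finite groups are quasi-affine. So every $U_N$ agrees outside codimension two with a quasi-affine variety whose ring of regular functions is $\cR_N$. By Hartogs' theorem, every derivation of $\cR_N$ defines a holomorphic vector field on $U_N$.

Let $N\geq N_0$, and write $y_i=y_{i,N}$. The $\cR_\infty$-linear derivations $\partial_i=\partial/\partial y_i$ commute and are dual to the $dy_i$. They span an $S_N$-invariant subbundle $\cP_N\subseteq T_{U_N}$ of rank $b$. By the chain rule, the differential of $U_N\to U_{N+1}$ sends $\cP_N$ into $\cP_{N+1}$.

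The fields $y_i\partial_i$ are $S_N$-invariant, so they are complete by the compactness of $X_N$. Their flows rescale the variables. Thus they define an action of $\bT=(\C^*)^b$ on $U_N$ that commutes with $S_N$. The induced action on the algebraic space $X_N$ is holomorphic and rational, hence algebraic. In particular, every orbit is open in its Zariski closure, and this closure contains a fixed point.

\medskip

\noindent\textbf{Step 2.} We prove that the image of $\cP_N$ in $T_{X_N}$ has constant rank.

All the groups $S_N$ have Lie algebra $\mathfrak s=\Hom(\Lambda,\C)$. For $s\in\mathfrak s$, let $E_s$ be the corresponding vector field on $U_N$. It multiplies $\cR_{N,\lambda}$ by $s(\lambda)$. For $x\in X_N$ and $u\in U_N$ above $x$, put
$$\mathfrak a_N(x)=\{s\in\mathfrak s:E_s(u)\in\cP_N\}.$$
The vector field $\rho_s=E_s-\sum_is(\nu_{i,N})\,y_i\partial_i$ kills all the $y_i$. Hence $s\in\mathfrak a_N(x)$ if and only if $\rho_s(u)=0$. Since $\rho_s$ is $\bT$-invariant, the space $\mathfrak a_N(x)$ can only grow when $x$ is replaced by a point of its orbit closure. By Step~1, we also have $\mathfrak a_N(x)\subseteq\mathfrak a_{N+1}(q_N(x))$. Finally, every $\mathfrak a_N(x)$ contains
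$$\mathfrak a^\circ=\{s\in\mathfrak s:s(\lambda)=0\text{ whenever }\cR_{\infty,\lambda}\neq0\}.$$

Let $\mathfrak a$ have maximal dimension among all the spaces $\mathfrak a_N(x)$ with $N\geq N_0$. We claim that $\mathfrak a=\mathfrak a^\circ$. By maximality, for each large $N$ there is a $\bT$-fixed point $x\in X_N$ with $\mathfrak a_N(x)=\mathfrak a$. The torus $\bT$ acts on the fiber of $U_N$ over $x$ through a homomorphism to $S_N$. So at a point $u$ of this fiber we have $y_i\partial_i=E_{s_i}$, where $s_i\in\mathfrak a$ takes integer values on $\Lambda_N$. Let $H_N=\{i:y_i(u)\neq0\}$. Applying these vectors to the variables gives $s_i(\nu_{j,N})=\delta_{ij}$ for $i,j\in H_N$. For $s\in\mathfrak a$, the equality $\rho_s(u)=0$ gives $s=\sum_{i\in H_N}s(\nu_{i,N})s_i$. Hence the restrictions $\nu_{i,N_0}|_{\mathfrak a}$ with $i\in H_N$ form a basis of $\mathfrak a^*$, and
$$\lambda|_{\mathfrak a}=\sum_{i\in H_N}s_i(\lambda)\,c_{i,N}\,\nu_{i,N_0}|_{\mathfrak a}\qquad(\lambda\in\Lambda_N).$$
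Suppose that $\cR_{\infty,\lambda}\neq0$, so that $\lambda$ lies in every $\Lambda_N$. Some set $H_N$ occurs for infinitely many $N$. The coordinates of $\lambda|_{\mathfrak a}$ in the corresponding basis are then integer multiples of arbitrarily large integers $c_{i,N}$. So $\lambda|_{\mathfrak a}=0$, which proves the claim.

It follows that $\mathfrak a_N(x)=\mathfrak a^\circ$ for all $N\geq N_0$ and all $x$. Thus $\cP_N$ projects to a regular foliation of $X_N$ of rank $b-\dim\mathfrak a^\circ$.

\medskip

\noindent\textbf{Step 3.} We show that this foliation is a split toric fibration.

The $y_i$ are local coordinates along $\cP_N$. So each leaf contains a point where no $y_i$ vanishes, and the $\bT$-orbit of such a point is open in the leaf. The Zariski closure of this orbit is tangent to the regular foliation and has the dimension of a leaf, so it is the whole leaf. The leaf is therefore a compact manifold with a dense torus orbit and a fixed point. By \cite[Theorem~1]{IK12}, it is a smooth complete toric variety.

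In particular, the leaves are simply connected. By Reeb stability, they are the fibers of a proper holomorphic submersion $h_N:X_N\to Y_N$. The fixed locus of $\bT$ is \'etale over $Y_N$, and the weights along it are locally constant. Hence the same quotient $\bT'$ of $\bT$ acts effectively on all fibers, and all fibers have the same fan. The open orbits form a principal $\bT'$-bundle. The associated toric bundle maps to $X_N$ by a fiberwise isomorphism. This map is holomorphic near the fixed locus by linearization of the action, and hence everywhere by equivariance.

\medskip

\noindent\textbf{Step 4.} We compare the different levels.

The group $\Gamma_N$ lies in the connected group of graded linear substitutions of the $y_i$. The latter is generated by the flows of the fields $y_j\partial_i$ with $\nu_{i,N}=\nu_{j,N}$, which are tangent to $\cP_N$. So $\Gal(q_N)$ preserves each fiber of $h_N$. Since $q_N$ maps leaves onto leaves, it induces an isomorphism $Y_N\to Y_{N+1}$.

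Let $T_M$ be the fiber of $h_M$ over a fixed point of the common base. The boundary of $T_M$ is the union of the divisors $\{y_{i,M}=0\}$. Each of these is fixed by the $i$-th factor of $\bT$ with normal weight one, so it is irreducible. Hence every effective divisor on $T_M$ is linearly equivalent to a nonnegative integral combination of them. It follows that the pullback to $T_N$ of a nonzero effective divisor on $T_M$ has volume at least a fixed positive multiple of $\min_ic_{i,M}$. This tends to infinity with $M$. A meromorphic function on $T_N$ that descends to every $T_M$ therefore has no poles.
\end{proof}

\section{Proofs of the main results}

We begin with the product theorem.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
We may assume that $\deg f>1$. The hypotheses show that $\Lambda=\Pic(X)$ embeds in the finitely generated free abelian group $H^2(X,\Z)$. The map $f^*$ is injective, hence bijective, on $H^2(X,\Q)$, so $\Gal(f)$ acts trivially on $\Lambda$. By \eqref{eq: etale part}, the group $\Gal(f)$ is generated by reflections. Thus $X\xrightarrow{f}X\xrightarrow{f}\cdots$ is an admissible tower.

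Write $B=f^*:\Lambda\to\Lambda$, and let $\beta:S\to S$ be the dual isogeny. Lemma~\ref{lem: reflection} gives a lift $\Phi:U\to U$ of $f$ with $\Phi(su)=\beta(s)\Phi(u)$, and $\cR_N=(\Phi^*)^N\cR$.

\medskip

\noindent\textbf{Step 1.} We show that $\Phi$ is the base change of a polynomial map.

Since $\Phi^*$ is bijective on $\cR_\infty$, Theorem~\ref{thm: polynomial} holds with $N_0=0$. Write $\cR=\cR_\infty[y_1,\ldots,y_b]$ and $\nu_i=\deg y_i$. The variables of $\cR_N$ have degrees $B^N\nu_i$, and also, in some order, $c_{i,N}\nu_i$. So there is an $n>0$ such that
\begin{equation}\label{eq: eigen}
B^n\nu_i=c_i\nu_i\quad\text{with integers }c_i>1.
\end{equation}
Put $\Lambda^+=\Lambda\cap\sum_i\Q\nu_i$. The degrees of $\cR_\infty$ lie in the lattice $\bigcap_NB^N\Lambda$. The map $B$ is bijective on this lattice, so its eigenvalues there are algebraic units. By \eqref{eq: eigen}, the lattice meets $\Lambda^+$ trivially. Therefore
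$$P:=\C[y_1,\ldots,y_b]=\bigoplus_{\lambda\in\Lambda^+}\cR_\lambda.$$
In particular, $\Phi^*P=P^\Gamma$. Let $\phi:\C^b\to\C^b$ be the resulting finite flat map, and let $y=(y_1,\ldots,y_b):U\to\C^b$. The variables consist of a basis of $W$ and of invariants. So Lemma~\ref{lem: reflection}(4) gives an isomorphism
\begin{equation}\label{eq: cartesian}
(\Phi,y):U\xrightarrow{\ \sim\ }U\times_{y,\C^b,\phi}\C^b.
\end{equation}

For $u\in U$, let $\Lambda_u$ be the group generated by the $\nu_i$ with $y_i(u)\neq0$. An element of $S$ that is trivial on $\Lambda_u+B^n\Lambda$ changes neither $y(u)$ nor $\Phi^n(u)$. By \eqref{eq: cartesian}, it fixes $u$ and is trivial. Hence $\Lambda=\Lambda_u+B^n\Lambda$, and $B^n$ is bijective on $\Lambda/\Lambda_u$. By \eqref{eq: eigen}, the group $\Lambda_u$ has finite index in $\Lambda^+$. Moreover, $\beta$ restricts to an automorphism of $S'=\Hom(\Lambda/\Lambda^+,\C^*)$.

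We now replace $U$ by $U/S'$ and $S$ by the torus $\Hom(\Lambda^+,\C^*)$. The isomorphism \eqref{eq: cartesian} persists, and $S$ acts with finite stabilizers on $O:=y(U)$.

\medskip

\noindent\textbf{Step 2.} We prove that $y$ is a submersion.

Let $\Sigma\subseteq U$ be a nonempty $S$-stable closed analytic subspace, possibly nonreduced, such that $\Phi^{-1}(\Sigma)=\Sigma$ as subspaces. We claim that
\begin{equation}\label{eq: dominant}
y\text{ has generic rank }b\text{ on some irreducible component of }\Sigma_{\mathrm{red}}.
\end{equation}
Let $\mathfrak b$ be the kernel of $P\to H^0(\Sigma,\cO_\Sigma)$. It is a proper homogeneous ideal. Since $P$ is free over $\phi^*P$, the isomorphism \eqref{eq: cartesian} gives $\mathfrak b=\phi^*(\mathfrak b)P$. So $\mathfrak b$ lies in the ideal generated by the $(\phi^{nN})^*y_i$ for every $N$. By \eqref{eq: eigen} and \eqref{eq: gap}, this forces $\mathfrak b=0$. As $X$ is compact, $\Sigma$ has finitely many components, and its nilradical is nilpotent. Hence the $y_i$ are algebraically independent on some component, and \eqref{eq: dominant} follows.

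The zero scheme of $dy_1\wedge\cdots\wedge dy_b$ is defined by a Fitting ideal of $\Omega_{U/\C^b}$. By \eqref{eq: cartesian}, it equals its own inverse image under $\Phi$. It cannot satisfy \eqref{eq: dominant}, so it is empty.

\medskip

\noindent\textbf{Step 3.} We show that $y:U\to O$ is proper and that $O/S$ is a complete toric variety.

All $S$-orbits in $O$ have the same dimension, so they are closed in $O$. For $a\in O$, the set $y^{-1}(Sa)/S$ is thus closed in $X$, and $y^{-1}(a)$ is a finite cover of it. So the fibers of $y$ are compact.

Let $O'$ be the set of connected components of these fibers. By the local form of Ehresmann's theorem, $O'$ is a Hausdorff manifold, $U\to O'$ is a proper submersion, and $O'\to O$ is a local biholomorphism. The vector fields $y_i\,\partial/\partial y_i$ lift to $O'$. The lifts are complete, because they are $S$-invariant and $O'/S$ is compact. The function $y_i$ has a zero since $\nu_i\neq0$. Near such a zero, the flow of the $i$-th field has period $2\pi\sqrt{-1}$, so it has this period everywhere. Thus $(\C^*)^b$ acts on $O'$.

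The connected open set $\{y_1\cdots y_b\neq0\}\subseteq O'$ is a single orbit, and it maps bijectively to $(\C^*)^b$. A local biholomorphism that is injective on a dense open set is injective. Hence $O'=O$. So $y:U\to O$ is proper with connected fibers, and $O$ is stable under $(\C^*)^b$. The complement of $O$ is a union of coordinate subspaces of codimension at least two, so $O$ is simply connected. The action of $S$ on $O$ is proper, because this is true on $U$. Hence the toric quotient $T=O/S$ is Hausdorff and compact. It is therefore a complete simplicial toric variety.

\medskip

\noindent\textbf{Step 4.} We prove that the sheaves $\cH^j=R^jy_*T_{U/O}$ are equivariantly trivial.

These sheaves are coherent and $S$-equivariant. By \eqref{eq: cartesian} and flat base change, there is an equivariant isomorphism $\phi^*\cH^j\cong\cH^j$. The locus where $\cH^j$ is not locally free is defined by a Fitting ideal. Applying \eqref{eq: dominant} to its inverse image in $U$ shows that it is empty.

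By GAGA on the proper Deligne--Mumford stack $[O/S]$ (see \cite{PY16}), the bundle $\cH^j$ is algebraic. Since $\C^b\setminus O$ has codimension at least two, its algebraic sections form a finitely generated graded $P$-module $H$. We have $\phi^*H\cong H$. The flat map $\phi$ pulls a minimal graded presentation back to a minimal graded presentation, and it acts on degrees by $B$. So the degrees of the generators and of the relations of $H$ form finite $B$-stable subsets of $\Lambda^+$. By \eqref{eq: eigen}, all these degrees are zero. There can be no minimal relation of degree zero among generators of degree zero. Hence $H$ is free on generators of degree zero.

\medskip

\noindent\textbf{Step 5.} We trivialize the family.

Let $\cG$ be the vector bundle on $X$ obtained by descending $T_{U/O}$. The sequence of $S$-invariant vector fields is
\begin{equation}\label{eq: tangent}
0\to\cG\to T_U/S\to\bigoplus_{i=1}^bL_{\nu_i}\to0.
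\end{equation}
Let $p:X\to T$ be the map induced by $y$. The sheaf $R^jp_*(\cG\otimes L_\lambda)$ is the part of degree $\lambda$ of $\cH^j$. For $\lambda=-\nu_i$, Step~4 identifies it with a direct sum of copies of the ideal sheaf of the prime divisor $\{y_i=0\}\subseteq T$. This ideal sheaf has $H^0=H^1=0$, since $H^1(T,\cO_T)=0$. The Leray spectral sequence gives
$$H^0(X,\cG\otimes L_{-\nu_i})=H^1(X,\cG\otimes L_{-\nu_i})=0.$$
Also $H^0(X,\cG\otimes L_{-\nu_i-\nu_j})=0$, because $P$ vanishes in degree $-\nu_i-\nu_j$. So \eqref{eq: tangent} has a unique splitting, and the curvature of this splitting is zero. In other words, $U\to O$ has a unique $S$-invariant holomorphic connection, and this connection is flat.

Since $y$ is proper and $O$ is simply connected, the connection gives an isomorphism $U\cong O\times Y$ with $Y$ compact. The torus $S$ acts diagonally, through some holomorphic action $\rho$ on $Y$. By uniqueness and \eqref{eq: cartesian}, the map $\Phi$ preserves the connection. So $\Phi=\phi\times g$ for an automorphism $g$ of $Y$, and
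$$g\circ\rho(s)\circ g^{-1}=\rho(\beta(s))\qquad(s\in S).$$
Thus $\rho$ is trivial on $\bigcup_N\ker\beta^N$. This union is dense in the maximal compact subgroup of $S$, because $\bigcap_NB^N\Lambda^+=0$. Hence $\rho$ is trivial. Therefore $S$ acts freely on $O$, the variety $T$ is smooth, and $X=U/S=T\times Y$. The map $\phi$ induces the required Galois endomorphism $f_T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: main}]
Power maps of toric varieties are Galois, so (1) follows from Theorem~\ref{thm: main}. In (2), we have $\dim T>0$. The automorphism $g$ acts on $H^2(Y,\Z)$ with determinant $\pm1$. So either hypothesis gives $b_2(Y)=0$. As $Y$ is bimeromorphic to a K\"ahler manifold, it is a point. Finally, a smooth complete toric variety with $b_2=1$ is a projective space.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: groups}]
In the proof above, $P$ is the Cox ring of $T$ and $\Lambda^+=\Pic(T)$. The group $\Gamma$ is a product of reflection groups, one on each graded piece of the span of the variables. Suppose that two basic invariants on the piece of degree $\nu$ have polynomial degrees $d$ and $d'$. Then $d\nu=B\nu_i$ and $d'\nu=B\nu_j$ for some $i$ and $j$, so $\nu_i$ and $\nu_j$ are positively proportional. Each invariant prime divisor of $T$ has intersection number one with some invariant curve (cf. \cite[Lemma~4.8]{JL26}). Hence $\nu_i$ and $\nu_j$ are primitive, so they are equal and $d=d'$.

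Thus every irreducible factor of $\Gamma$ has all its degrees equal. By the tables of \cite{ST54}, the irreducible reflection groups with this property are those in the statement.
\end{proof}

We turn to Moishezon manifolds.

\begin{proof}[Proof of Theorem~\ref{thm: towers}]
The numbers $b_2(X_N)$ are nonincreasing. After discarding finitely many terms, we may assume that they are constant. The Galois groups then act trivially on $\Pic(X_N)\subseteq H^2(X_N,\Z)$, and they are generated by reflections by \eqref{eq: etale part}. Now apply Proposition~\ref{prop: fibration} with $\Lambda=\Pic(X_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: moishezon}]
Let $I\subseteq\Gal(f)$ be the subgroup generated by reflections, let $q:X\to X/I$ be the quotient map, and put $\Pi=\pi_1(X)$.

\medskip

\noindent\textbf{Step 1.} We show that $q$ induces an isomorphism of fundamental groups, and that the image of $\pi_1(D)$ has finite index in $\Pi$ for each component $D$ of $R_f$.

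Let $r:X\dashrightarrow Z$ be the maximal rationally connected fibration, with $Z$ smooth and projective. The variety $Z$ is not uniruled \cite{GHS03}, so $K_Z$ is pseudo-effective \cite{BDPP13}. The saturation $\cL\subseteq\Omega_X^{\dim Z}$ of $r^*K_Z$ is therefore a pseudo-effective line bundle. Since $f$ induces a dominant rational self-map of $Z$, pullback of forms gives a nonzero map $f^*\cL\to\cL$. Let $E$ be its zero divisor. As in the usual proof that endomorphisms of non-uniruled manifolds are \'etale, iteration gives
$$\vol\cL\geq\sum_{j<N}\vol\bigl((f^j)^*E\bigr)\quad\text{for all }N.$$
Thus $E=0$ by \eqref{eq: gap}.

At a general point $x\in D$, the bundle $\cL$ is then generated by a form $f^*\eta$ that does not vanish at $x$. Its kernel defines the foliation by fibers of $r$. This kernel contains the line $\ker df_x$, which is transverse to $D$. So all local leaves near $x$ meet $D$, and $\sigma_D$ preserves each of them. Consequently, $D$ dominates $Z$, and $r$ factors through $X/I$.

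A dominant rational map between smooth proper varieties with rationally connected general fiber induces an isomorphism of fundamental groups \cite[Theorem~5.2]{Kol93}. We apply this to projective models of $X$ and $X/I$ over $Z$, and obtain $\Pi\cong\pi_1(X/I)\cong\pi_1(Z)$. As $D$ dominates $Z$, the image of $\pi_1(D)$ has finite index.

\medskip

\noindent\textbf{Step 2.} We construct an admissible tower.

Lift $f$ to a map $\widetilde f$ of the universal cover $\widetilde X$, and define $\alpha:\Pi\to\Pi$ by $\widetilde f\circ\gamma=\alpha(\gamma)\circ\widetilde f$. By Step~1 and \eqref{eq: etale part}, the map $\alpha$ is injective, and $\widetilde f$ is a base change of $q$. Choose a normal subgroup $\Pi_0$ of finite index that lies in the image of every $\pi_1(D)$. A finitely generated group has only finitely many subgroups of bounded index. Hence $\Pi'=\bigcap_{j\geq0}\alpha^{-j}(\Pi_0)$ has finite index, and $\alpha(\Pi')\subseteq\Pi'$ (cf. \cite[Lemma~2.8]{JL26}). Put
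$$X_N=\widetilde X/\alpha^N(\Pi').$$
The map $\widetilde f$ induces $q_N:X_N\to X_{N+1}$. This is an \'etale base change of $q$, so it is Galois with group $I$ generated by reflections. By the choice of $\Pi_0$, the map $\pi_1(D')\to\pi_1(X_N)$ is surjective for each component $D'$ of $R_{q_N}$.

Composing $q_N$ with the natural \'etale map $X_{N+1}\to X_N$ gives a finite endomorphism $f_N$ of $X_N$. So $I$ acts trivially on $H^2(X_N,\Q)$. For $L\in\Pic(X_N)$, the bundle $\sigma_{D'}^*L\otimes L^{-1}$ thus has torsion Chern class. By Hodge theory, it comes from a unitary character of $\pi_1(X_N)$. Its restriction to $D'$ is trivial, so the character is trivial. Hence $q_N$ is admissible.

The components of $R_{q_N}$ are the inverse images of the components $D'$ of $R_{q_0}$ under the \'etale map $X_N\to X_0$. Their classes in $\Pic(X_0)$ are therefore the $(f_0^*)^N[D']$. The group $\Pic(X_0)$ is an extension of a finitely generated group by a complex torus, so $f_0^*$ satisfies a monic integral polynomial. These classes thus generate a finitely generated group, and we have an admissible tower.

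\medskip

\noindent\textbf{Step 3.} We descend the fibration to $X$.

By Proposition~\ref{prop: fibration}, each $X_N$ with $N$ large carries a split toric fibration. Its fibers are simply connected, so it lifts to a proper fibration of $\widetilde X$ over the universal cover of the base. The map $\widetilde f$ sends the fibration of level $N$ to that of level $N+1$ and induces an isomorphism of their bases. Each lifted fibration has two properties:
\begin{enumerate}
\item every fiber of every iterate $\widetilde f^M$ lies in a fiber of the fibration;
\item on a fiber of the fibration, a meromorphic function that is constant on the general fibers of all the $\widetilde f^M$ is constant.
\end{enumerate}
The group $\Pi$ permutes the fibers of $\widetilde f^M$. So the translates of these fibrations under $\Pi$ have the same properties.

Any two fibrations with these properties coincide. Indeed, the image of a fiber of the first in the base of the second is a compact Moishezon space. By (1) and (2), it has no nonconstant meromorphic function, so it is a point.

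We obtain a single $\Pi$-equivariant fibration $\widetilde X\to\widetilde Y$, and $\widetilde f$ induces an automorphism of $\widetilde Y$. A toric fiber has $\chi(\cO)=1$, so no nontrivial finite group acts freely on it. Hence $\Pi$ acts freely and properly discontinuously on $\widetilde Y$. Put $Y=\widetilde Y/\Pi$. The induced map $h:X\to Y$ is a toric fibration, and the split fibration on $X_N$ is a finite \'etale base change of it. The map $\widetilde f$ induces an \'etale endomorphism $f_Y$ with $h\circ f=f_Y\circ h$. Finally, $\Gal(f)$ permutes the fibers of $h$ and acts transitively on each fiber of $f_Y$. So $f_Y$ is Galois.
\end{proof}

We close by showing that the hypothesis $H^1(X,\cO_X)=0$ is needed in Theorem~\ref{thm: main}.

\begin{example}\label{ex: CE}
Let $X$ be the Calabi--Eckmann threefold, the quotient of $(\C^2\setminus\{0\})^2$ by the action
$$t\cdot(z,w)=(e^{t}z,\ e^{\sqrt{-1}\,t}w),\qquad t\in\C.$$
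It is diffeomorphic to $S^3\times S^3$, so it is simply connected. Raising all four coordinates to the $m$-th power defines an endomorphism of $X$. The acting subgroup $\C\subseteq(\C^*)^4$ is uniquely divisible, so this endomorphism is Galois with group $(\Z/m\Z)^4$. However, $b_2(X)=0$, so $X$ has no toric factor of positive dimension.
\end{example}

\end{document}
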